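\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\tV}{\widetilde V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mk}{\mathfrak m}

\title{The exact lower envelope of the maximum local time\\ for random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi^*(n)$ be the largest number of visits that Sinai's walk has paid to one site by time $n$. Dembo, Gantert, Peres and Shi proved, for uniformly elliptic environments, that $\liminf_n(\log\log\log n)\,\xi^*(n)/n$ is a positive finite constant. We identify this constant as the critical exponent of an exponential functional of the killed potential. We also prove an integral test which decides, for every non-decreasing $f$, whether $\xi^*(n)\le n/f(n)$ infinitely often. The results hold on the half-line and on the line, and require only that the increments of the potential be centred with positive finite variance. The second-order term turns out to be twice as large for non-singular environments as for finitely supported lattice ones.
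\end{abstract}

\section{Introduction}

Let $(\omega_x)$ be i.i.d.\ random variables in $(0,1)$, with law $P$. Given $\omega$, the random walk in random environment $(X_n)$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We consider both the walk on $\Z$ and the walk on $\Z_+$, which always steps from $0$ to $1$. Its law given $\omega$ is $P_\omega$, and the joint law is $\PP$. Put $Y_x:=\log\frac{1-\omega_x}{\omega_x}$. Our only standing assumption is
\begin{equation}\label{ass}
E(Y_1)=0,\qquad 0<E(Y_1^2)<\infty .
\end{equation}
The walk is then recurrent, and $X_n$ is of order $(\log n)^2$ (Sinai \cite{sinai}).

Let $\xi(n,x):=\#\{0\le j\le n:X_j=x\}$ and $\xi^*(n):=\max_x\xi(n,x)$, and write $\log_j$ for the $j$-th iterated logarithm. The following results were proved for uniformly elliptic environments, that is, for bounded $Y_1$. R\'ev\'esz \cite{revesz} and Shi \cite{shi} showed that $\limsup\xi^*(n)/n>0$. Gantert, Peres and Shi \cite{gps} computed this upper limit on $\Z_+$ and found the limit law of $\xi^*(n)/n$. R\'ev\'esz asked for the lower limits, and Dembo, Gantert, Peres and Shi \cite{dgps} proved that on $\Z_+$ the quantity $\liminf(\log_3n)\xi^*(n)/n$ is a constant in $(0,\infty)$. That constant comes from a zero--one law, and to our knowledge its value has not been found. For the diffusion in a Brownian potential, Diel \cite{diel} showed that the analogous lower limit lies between $j_0^2/64$ and $e^2\pi^2/4$, where $j_0$ is the first positive zero of the Bessel function $J_0$.

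To state our results, define the potential and the reversible measure on $\Z_+$ by
\[
V(x):=\sum_{i=1}^xY_i,\qquad \mu(x):=e^{-V(x-1)}+e^{-V(x)}\quad(x\ge1),\qquad\mu(0):=1 .
\]
For $s\in\R$, let $\bP_s$ be the law of the random walk $S_x:=s+V(x)$. Put $u_x:=e^{-S_x}$ and
\begin{equation}\label{defA}
\tau:=\inf\{x\ge1:u_{x-1}+u_x>1\},\qquad A:=2\sum_{1\le x<\tau}u_x .
\end{equation}

\begin{theorem}\label{t:const}
Assume \eqref{ass}. The number
\begin{equation}\label{defc}
c:=\sup\Big\{\lambda\ge0:\ \sup_{s}\bE_s\big(e^{\lambda A}\big)<\infty\Big\}
\end{equation}
is positive and finite, and both on $\Z_+$ and on $\Z$,
\[
\liminf_{n\to\infty}\frac{\xi^*(n)}{n/\log\log\log n}=c\qquad\PP\text{-a.s.}
\]
\end{theorem}

For example, suppose that $\omega_1$ takes the values $q/(1+q)$ and $1/(1+q)$, where $0<q<1$. Then $c$ is the supremum of those $\lambda\ge 0$ for which the solution of
\begin{equation}\label{rec}
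y_{-1}=0,\qquad y_0=1,\qquad y_{j+1}+y_{j-1}=2e^{-2\lambda q^j/(1+q)}\,y_j\quad(j\ge0)
\end{equation}
is positive for all $j\ge0$; see the end of Section \ref{s:width}. For $\omega_1\in\{\frac13,\frac23\}$ this gives $c\approx0.134$.

Theorem \ref{t:const} is a consequence of a complete description of the lower functions. Let $(\tV(x),x\in\Z)$ be the infinite valley of Golosov \cite{golosov} and of \cite{gps}, that is, the two-sided potential conditioned to have its first minimum at $0$ (see \S\ref{ss:inf}). Its \emph{effective width} is
\begin{equation}\label{defW}
W:=\frac{2\sum_xe^{-\tV(x)}}{\max_x\big(e^{-\tV(x-1)}+e^{-\tV(x)}\big)} .
\end{equation}
With $W'$ an independent copy of $W$, put $F(t):=P(W>t)$ and $G(t):=P(W+W'>t)$.

\begin{theorem}\label{t:test}
Assume \eqref{ass}, and let $f:[1,\infty)\to(0,\infty)$ be non-decreasing. Both on $\Z_+$ and on $\Z$,
\[
\PP\Big(\xi^*(n)\le\frac n{f(n)}\ \text{ infinitely often}\Big)=
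\begin{cases}0\\1\end{cases}
\quad\text{according as}\quad
\sum_{n\ge2}\frac{G(f(n))}{n\log n}\
\begin{cases}<\infty\\=\infty.\end{cases}
\]
\end{theorem}

Call the environment \emph{finite lattice} if $Y_1$ takes finitely many values, all in $d\Z$ for some $d>0$. Call it \emph{non-singular} if the law of $Y_1$ has a non-zero absolutely continuous component. We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.

\begin{theorem}\label{t:tail}
Assume \eqref{ass}. As $t\to\infty$, we have $G(t)=e^{-ct+o(t)}$ and $\liminf G(t)e^{ct}/t>0$. Moreover,
\[
G(t)\asymp t\,e^{-ct}\ \text{ in the finite lattice case},\qquad
G(t)\asymp t^3e^{-ct}\ \text{ in the non-singular case}.
\]
\end{theorem}

\begin{corollary}\label{c:second}
Assume \eqref{ass}. Both on $\Z_+$ and on $\Z$, $\PP$-almost surely,
\[
\limsup_{n\to\infty}\frac{c\,n/\xi^*(n)-\log_3n}{\log_4n}=
\begin{cases}2&\text{in the finite lattice case},\\4&\text{in the non-singular case}.\end{cases}
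\]
For every environment this upper limit is at least $2$.
\end{corollary}

Theorems \ref{t:const} and \ref{t:test} cover all laws satisfying \eqref{ass}. Outside the two classes above, we do not determine the factor $e^{o(t)}$ in $G$.

Here is the idea of the proof. By time $n$ the particle has met about $\log_2n$ valleys of record height. While it rests in the $k$-th one, $n/\xi^*(n)$ is close to the effective width $W_k$ of that valley. After it moves on, there is a moment when the maximal local times in the old and the new valley are equal. At that moment $n/\xi^*(n)=W_k+W_{k+1}+o(1)$, and this is the worst case. The widths are nearly independent copies of $W$, so the Borel--Cantelli lemma gives the test. The tail of $W$ is then compared with that of $A$, which is submultiplicative.

The use of record valleys and of their effective widths, the localization in two valleys, and the second moment method for excursions all come from \cite{dgps}. There, local times and tails are estimated up to constant factors in $n/\xi^*(n)$; here we need them up to an additive $o(1)$ and $O(1)$ respectively. In the Brownian case, the corresponding exponential functional has a tail bound with exponent $j_0^2/8$, which is used in \cite{diel}.

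Section \ref{s:valleys} describes the valleys. Section \ref{s:particle} determines the local time profile of the walk on $\Z_+$. Section \ref{s:width}, which concerns only the environment, estimates the tail of $W$. The theorems are proved for $\Z_+$ in Section \ref{s:proof} and for $\Z$ in Section \ref{s:line}. The letters $C$ and $\eps$ denote positive finite constants which may depend on the law of $Y_1$ and may change from line to line.

\section{Valleys}\label{s:valleys}

\subsection{Fluctuations of the potential}

Let $0=\ell_0<\ell_1<\cdots$ be the strict descending ladder epochs of $V$. They cut $V$ into i.i.d.\ \emph{ladder excursions}. For $i\ge0$ and $v\ge0$ put
\[
Z_{i+1}:=V(\ell_i)-V(\ell_{i+1}),\qquad h_i:=\max_{\ell_i\le x<\ell_{i+1}}V(x)-V(\ell_i),\qquad U(v):=\sum_{i\ge0}P(V(\ell_i)\ge-v).
\]
Let $q_v(H)$ be the $\bP_v$-probability that $S$ exceeds $H$ before it goes below $0$, and let $p(H):=q_0(H)=P(h_0>H)$. The following holds under \eqref{ass}, for $-V$ as well as for $V$.

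\begin{fact}\label{fact}
{\rm(i) (\cite[Theorem 5.1.7]{ll})} Uniformly in $H\ge1$ and $0\le v\le H$, we have $q_v(H)\asymp(1+v)/H$.

{\rm(ii) (\cite[XII.7 and XVIII.5]{feller})} $E(Z_1)<\infty$ and $P(\ell_1>n)\le Cn^{-1/2}$.
\end{fact}

By renewal theory, $U(v)\le C(1+v)$, and the undershoot at the first passage below a level is tight, uniformly in the starting point above that level. Also, for $s,a\ge0$,
\begin{equation}\label{green}
\bE_s\,\#\{x\ge0:\ S_x\in[a,a+1],\ S_0,\dots,S_x\ge0\}\le C(1+\min(s,a)).
\end{equation}
Indeed, by Fact \ref{fact}(i), the interval is reached with probability at most $C(1+s)/(1+a)$. After each visit, with probability at least $\eps/(1+a)$, the walk leaves the interval downwards in a bounded number of steps and then goes below $0$ without coming back. In particular,
\begin{equation}\label{green2}
\sup_{s\ge0}\bE_s\sum_{x:\,S_0,\dots,S_x\ge0}e^{-S_x/2}<\infty .
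\end{equation}

\subsection{The infinite valley}\label{ss:inf}

The law $P^\uparrow$ of $V$ conditioned to stay non-negative is given by $P^\uparrow(B)=E(U(V(n));B,\ell_1>n)$ for events $B$ depending on the first $n$ steps \cite{bd}. Let $(\tV(x),x\ge0)$ have law $P^\uparrow$. Independently, build $(\tV(x),x\le0)$ by placing i.i.d.\ ladder excursions end to end, the last one finishing at $\tV(0)=0$. By Tanaka's construction \cite{tanaka}, this is the infinite valley of \cite{gps}. For $n\ge1$ and $r\ge2$,
\begin{equation}\label{height}
P\Big(\max_{|x|\le n}\tV(x)>r\Big)\le Cn/r .
\end{equation}
On the right, this follows from the Cauchy--Schwarz and Kolmogorov inequalities. On the left, the probability is at most $P(Z_1+\dots+Z_n>r/2)+np(r/2)$.

For $H\ge1$, let $N:=\min\{i:h_i>H\}$, $b:=\ell_N$ and $\eta:=\min\{x>b:V(x)-V(b)>H\}$. Define
\[
W(H):=\frac{2\sum_{1\le x\le\eta}e^{-V(x)}}{\max_{1\le x\le\eta}\mu(x)} .
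\]

\begin{lemma}\label{l:couple}
Let $H'\ge H\ge1$ and $N_0\ge0$, and condition $V$ on $\{N\ge N_0,\ h_N>H'\}$.

{\rm(i)} For $n\ge1$, we can couple $V$ and $\tV$ so that the following holds outside an event of probability $Cn/H$: we have $N>n$, and $V(b+\cdot)-V(b)$ agrees with $\tV$ on the $n$ ladder excursions before $0$ and on the $n$ steps after $0$.

{\rm(ii)} There is a coupling with $P(|W(H)-W|>a)\le CH^{-1/4}/a$ for all $a\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large.

(i) The parts of $V$ before and after $b$ are independent. Given $N$, the excursions before $b$ are i.i.d.\ and conditioned to have height at most $H$. This conditioning changes the law of each by $p(H)$ in total variation. Since $N\le n$ has probability at most $(n+1)p(H)$, the left side is settled.

After $b$ we see $V$ conditioned on $h_0>H'$. Write $p=p(H')$, and let $K$ be the number of $i$ with $V(\ell_i)\ge-v$ and $h_i>H'$. Then $E(K)=pU(v)$, and $E(K\mid K\ge1)\le1+pU(v)$ by the Markov property. Hence
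\[
q_v(H')\ge P(K\ge1)\ge pU(v)(1-pU(v)).
\]
So for every event $B$ depending on $n$ steps,
\[
P(B\mid h_0>H')\ge p^{-1}E\big(q_{V(n)}(H');B,\ell_1>n\big)\ge P^\uparrow(B)-pE\big(U(|V(n)|)^2\big)\ge P^\uparrow(B)-Cn/H .
\]
This bounds the total variation distance.

(ii) Use (i) with $n=\lfloor\sqrt H\rfloor$, and normalize $V(b)=0$. By \eqref{height} we may also assume $\eta>b+n$. Let $D$ be the sum of $e^{-V(x)}$ over those $x\in[0,\eta]$ which are not interior to the matched stretch, and let $\widetilde D$ be the corresponding sum for $\tV$ over $\Z$. If $D+\widetilde D\le a/2$, then the two maxima agree, because $\mu(b)\ge1$. In that case $|W(H)-W|\le a$.

It remains to bound the means of $D$ and $\widetilde D$. By \eqref{green2}, the $j$-th excursion to the left of the bottom contributes at most $C\vartheta^j$ in the mean, for some $\vartheta<1$. On the right, we use $q_v(H')/p(H')\le C(1+v)$ for $D$ and $U(v)\le C(1+v)$ for $\widetilde D$. Both contributions are at most
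\[
C\,E\sum_{n\le x<\ell_1}(1+V(x))e^{-V(x)}\le CP(\ell_1>n)\le CH^{-1/4},
\]
again by \eqref{green2}. Markov's inequality completes the proof.
\end{proof}

In particular $W<\infty$ a.s., and $W(H)\to W$ in law. Under any of the above conditionings, for non-decreasing $g:\R\to[0,1]$,
\begin{equation}\label{monot}
E\,g(W-1)-CH^{-1/4}\le E\,g(W(H))\le E\,g(W+1)+CH^{-1/4}.
\end{equation}

\subsection{Valleys of record height}

Set $H_0:=1$ and $\theta_0:=0$. For $k\ge1$, consider the first ladder excursion which starts at or after $\theta_{k-1}$ and has height greater than $H_{k-1}$. Let $b_k$ be its starting point, $\theta_k$ its end, $H_k$ its height, and $m_k$ the first site where this height is attained. Let $\eta_k$ be the first $x>b_k$ with $V(x)-V(b_k)>H_{k-1}$, and let $\cG_k$ be the $\sigma$-field generated by $V$ up to the stopping time $\theta_k$. The effective width of the $k$-th valley is
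\[
W_k:=\frac{2\sum_{\theta_{k-1}<x\le\eta_k}e^{-V(x)}}{\max_{\theta_{k-1}<x\le\eta_k}\mu(x)} .
\]
Given $\cG_{k-1}$, it has the law of $W(H)$ with $H=H_{k-1}$.

\begin{lemma}\label{l:env}
$P$-almost surely, for all large $k$:
\begin{enumerate}
\item[\rm(i)] $\eps k\le\log H_k\le Ck$ and $\theta_k\le e^{Ck}$;
\item[\rm(ii)] $H_k\ge H_{k-1}+k^2$;
\item[\rm(iii)] $V(y)-V(x)\le H_k-k^2$ whenever $m_k\le x\le y\le b_{k+1}$;
\item[\rm(iv)] the interval $I_k:=[b_k-k^{16},b_k+k^{16}]$ lies in $(\theta_{k-1},\eta_k)$, and $V\le V(b_k)+k^{18}$ on $I_k$;
\item[\rm(v)] $V(x)\ge V(b_k)+k^2$ whenever $0\le x\le m_k$ and $|x-b_k|\ge k^{16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_{k-1}$. For $r\ge1$,
\begin{equation}\label{ratio}
P(H_k>rH\mid\cG_{k-1})=p(rH)/p(H)\asymp1/r .
\end{equation}
So the increments of $\log H_k$ are stochastically bounded above by i.i.d.\ variables with exponential tails, and below by i.i.d.\ non-negative variables of positive mean. This gives the bounds on $H_k$. The number of excursions between $\theta_{k-1}$ and $\theta_k$ has conditional mean at most $CH$, so it is eventually at most $k^2H$. By Fact \ref{fact}(ii), $\ell_i\le i^4$ for large $i$. This proves (i).

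By (i) and L\'evy's conditional Borel--Cantelli lemma, it now suffices to bound the conditional probability of each remaining failure by $C(k^{-2}+k^{16}/H)$.

For (ii), apply Fact \ref{fact}(i) to $-V$ at time $\eta_k$. This gives $P(H_k<H+k^2\mid\cG_{k-1})\le Ck^2/H$.

For (iii), suppose first that it fails with $y<\theta_k$. Then after $\eta_k$, the walk $V-V(b_k)$ enters $[0,k^2)$ and afterwards exceeds $H-k^2$ before going below $0$. This has probability at most $Ck^2/H$. If it fails with $y\ge\theta_k$, then some excursion between $\theta_k$ and $b_{k+1}$ has height in $(H_k-k^2,H_k]$. Given $\cG_k$, the mean number of such excursions is $(p(H_k-k^2)-p(H_k))/p(H_k)$, which is at most $Ck^2/H_k$ by the argument for (ii).

Part (iv) follows from Lemma \ref{l:couple}(i) with $n=k^{16}$ and from \eqref{height} with $r=k^{18}$.

If (v) fails to the right of $b_k$, then the excursion from $b_k$ lasts more than $k^{16}$ steps, is then found below height $k^2$, and later exceeds height $H$. This has probability at most $CP(\ell_1>k^{16})\,k^2/(Hp(H))\le Ck^{-6}$. On the left we use Lemma \ref{l:couple}(i) again. The total length of $k^4$ ladder excursions is less than $k^{16}$, except with probability $k^4P(\ell_1\ge k^{12})\le Ck^{-2}$. Their total descent is at least $k^2$, except with probability $e^{k^2}(Ee^{-Z_1})^{k^4}$. Since $V\ge V(\ell_j)$ on $[0,\ell_j]$, (v) follows.
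\end{proof}

\section{The particle in two consecutive valleys}\label{s:particle}

In this section the walk is on $\Z_+$. Let $T(x)$ be the hitting time of $x$, and put $T_k:=T(b_k)$.

\subsection{Hitting times and excursions}

The walk is the electrical network \cite{ds} with resistances $R(x,y)=R(y,x):=\sum_{x\le z<y}e^{V(z)}$ for $x<y$. Started at $x$, its number of visits to $x$ before hitting $y$ is geometric on $\{1,2,\dots\}$ with mean $\mu(x)R(x,y)$. A geometric variable with mean $m$ lies in $[k^{-2}m,k^2m]$ with probability at least $1-2k^{-2}$. It follows also that the number $L_{b,x}$ of visits to $x\ne b$ during an excursion from $b$ satisfies
\begin{equation}\label{exc}
E_\omega(L_{b,x})=\frac{\mu(x)}{\mu(b)},\qquad E_\omega(L_{b,x}^2)\le2\mu(x)R(b,x)\,\frac{\mu(x)}{\mu(b)} .
\end{equation}
For i.i.d.\ variables $D_i\ge0$ with partial sums $\Sigma_j$, and $a,M>0$, the maximal ergodic inequality and the H\'ajek--R\'enyi inequality give
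\begin{equation}\label{maxi}
P\Big(\sup_{j\ge1}\frac{\Sigma_j}j>a\Big)\le\frac{E(D_1)}a,\qquad
P\Big(\sup_{j\ge1}\frac{|\Sigma_j-jE(D_1)|}{j+M}>a\Big)\le\frac{\mathrm{Var}(D_1)}{a^2M}.
\end{equation}

\subsection{The local time profile}

Define
\[
\pi_k(x):=\frac{\mu(x)\ind_{I_k}(x)}{\max_{I_k}\mu},\qquad
\beta_k(n):=\xi(n,b_k)\,\frac{\max_{I_k}\mu}{\mu(b_k)},\qquad
\alpha_k:=\beta_k(T_{k+1}).
\]
By Lemma \ref{l:env}(i), (iv) and (v), almost surely,
\begin{equation}\label{pi}
\|\pi_k\|_1=W_k+o(1),\qquad\|\pi_k\|_1\le3k^{16},\qquad1\le\frac{\max_{I_k}\mu}{\mu(b_k)}\le2
\end{equation}
for large $k$. The functions $\pi_k$ have maximum $1$ and, for large $k$, disjoint supports.

\begin{proposition}\label{p:profile}
$\PP$-almost surely, for all large $k$, both $\alpha_k$ and $T_{k+1}$ equal $e^{H_k+O(k)}$, and
\begin{equation}\label{profile}
\big\|\xi(n,\cdot)-\alpha_{k-1}\pi_{k-1}-\beta_k(n)\pi_k\big\|_1\le e^{-k^2/2}\,\xi^*(n)\qquad\text{for }T_k\le n\le T_{k+1}.
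\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega$ satisfying Lemma \ref{l:env}. Each estimate below fails with a $P_\omega$-probability that is summable in $k$, and so holds for all large $k$.

\emph{Time scales.} We have $V(y)-V(x)\le H_k$ for $x\le y\le b_{k+1}$. Hence
\[
E_\omega(T_{k+1})=\sum_{x<b_{k+1}}\mu(x)R(x,b_{k+1})\le2b_{k+1}^2e^{H_k}.
\]
Also $\mu(b_k)R(b_k,m_k+1)\ge e^{H_k}$. Therefore
\begin{equation}\label{scales}
T_{k+1}\le e^{H_k+O(k)},\qquad\xi(T(m_k+1),b_k)\ge k^{-2}e^{H_k}.
\end{equation}
This proves the first assertion. It also shows that $\xi^*(n)\ge k^{-2}e^{H_{k-1}}$ for $n\ge T_k$.

\emph{Beyond $m_k$.} By Lemma \ref{l:env}(iii), the mean time spent in $(m_k,b_{k+1}]$ up to $T_{k+1}$ is at most $1+2b_{k+1}^2e^{H_k-k^2}$. So this time is at most $e^{H_k-k^2+O(k)}$. None of it is spent before $T(m_k+1)$. By \eqref{scales}, for every $n\le T_{k+1}$, the part spent by time $n$ is at most $e^{-k^2+O(k)}\xi^*(n)$.

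\emph{In $[0,m_k]\setminus I_k$.} By \eqref{exc} and Lemma \ref{l:env}(v), an excursion from $b_k$ spends a mean time at most $e^{-k^2+O(k)}$ in this set. The time interval $[T_k,n]$ is covered by the first $\xi(n,b_k)$ excursions. By the first inequality in \eqref{maxi}, for all $n\ge T_k$, the time spent in this set during $[T_k,n]$ is at most $e^{-k^2+O(k)}\xi(n,b_k)$.

\emph{In $I_k$.} For $x\in I_k\setminus\{b_k\}$, Lemma \ref{l:env}(iv) and \eqref{exc} give $E_\omega(L_{b_k,x}^2)\le8k^{16}e^{k^{18}}$. The number of visits to $x$ during $[T_k,n]$ lies between the totals over the first $\xi(n,b_k)-1$ and the first $\xi(n,b_k)$ excursions. Apply the second inequality in \eqref{maxi} with $a=e^{-k^2}$ and $M=e^{H_{k-1}}$, and recall that $H_{k-1}\ge e^{\eps k}$. We find that for all $x\in I_k$ and $n\ge T_k$, this number differs from $\beta_k(n)\pi_k(x)$ by at most $2+e^{-k^2}(\xi(n,b_k)+e^{H_{k-1}})$.

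Adding the three contributions, we obtain for $T_k\le n\le T_{k+1}$
\begin{equation}\label{incr}
\|\xi(n,\cdot)-\xi(T_k,\cdot)-\beta_k(n)\pi_k\|_1\le e^{-k^2+O(k)}\xi^*(n).
\end{equation}
By \eqref{scales} and Lemma \ref{l:env}(ii), $\|\xi(T_k,\cdot)\|_1=T_k+1\le e^{-k^2+O(k)}\xi^*(T_{k+1})$. So \eqref{incr} at $n=T_{k+1}$ gives
\[
\|\xi(T_{k+1},\cdot)-\alpha_k\pi_k\|_1\le e^{-k^2+O(k)}\xi^*(T_{k+1}).
\]
Substituting this, with $k-1$ in place of $k$, into \eqref{incr} yields \eqref{profile}.
\end{proof}

\begin{corollary}\label{c:two}
$\PP$-almost surely,
\[
\max_{T_k\le n\le T_{k+1}}\frac n{\xi^*(n)}=W_{k-1}+W_k+o(1).
\]
For large $k$ there is $n_k\in[T_k,T_{k+1}]$ with $|\beta_k(n_k)-\alpha_{k-1}|\le2$, and $n_k/\xi^*(n_k)=W_{k-1}+W_k+o(1)$.
\end{corollary}

\begin{proof}
Take the $\ell^1$ and $\ell^\infty$ norms in \eqref{profile}, and use \eqref{pi}. Uniformly in $n\in[T_k,T_{k+1}]$,
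\[
\frac n{\xi^*(n)}=\frac{\alpha_{k-1}W_{k-1}+\beta_k(n)W_k}{\max(\alpha_{k-1},\beta_k(n))}+o(1).
\]
On this interval $\beta_k(n)$ increases, by steps of size at most $2$, from a value at most $2$ to $\alpha_k>\alpha_{k-1}$. Both claims follow.
\end{proof}

\section{The tail of the effective width}\label{s:width}

\subsection{The killed potential}

Recall \eqref{defA}. We call $A_n:=2\sum_{x=1}^nu_x$ the \emph{weight} at time $n$, and say that $S$ is killed at time $\tau$. Before $\tau$, each step adds at most $2$ to the weight. If $\tau>n\ge1$, then $S_0,\dots,S_n>0$. Put
\[
\varphi_s(t):=\bP_s(A>t),\qquad\varphi(t):=\sup_s\varphi_s(t),\qquad\psi(t):=\sup_{a\ge\log2}\int_a^{a+1}\varphi_s(t)\,ds .
\]
These functions equal $1$ for $t<0$.

Call a level \emph{safe} if it is at least $\log2$. A step between two safe levels never kills, and if $1\le x<\tau$ then $S_{x-1}$ or $S_x$ is safe. For $t\ge0$ define
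\[
\sigma(t):=\inf\{n\ge1:A_n>t\},\qquad\zeta(t):=\inf\{n\ge0:A_n\ge t,\ S_n\text{ is safe}\}.
\]
Then $\{A>t\}=\{\sigma(t)<\tau\}$, and $A_{\sigma(t)}\le t+2$ on this event. Also
\begin{equation}\label{zeta}
\{A>t+2\}\subset\{\zeta(t)<\tau\}\subset\{t\le A_{\zeta(t)}\le t+4\}.
\end{equation}
By the strong Markov property at $\zeta(t)$, for $t,r\ge0$,
\begin{equation}\label{glue}
\varphi_s(t+r)\ge\varphi_s(t+2)\,\inf_z\varphi_z(r),
\end{equation}
where $z$ runs over the safe levels. If $Y_1\in d\Z$, only $z\in s+d\Z$ are needed.

Since undershoots are tight, the following holds for all large $L$:
\begin{equation}\label{enter}
\text{from any safe level, $S$ reaches $[\log2,L]$ through safe levels with probability at least $\tfrac12$.}
\end{equation}

\begin{lemma}\label{l:basic}
For all $s\in\R$ and $t,r,a\ge0$:
\begin{enumerate}
\item[\rm(i)] $\varphi_s(t+r+2)\le\varphi_s(t)\varphi(r)$;
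\item[\rm(ii)] $\varphi_{s+a}(e^{-a}t)\ge\varphi_s(t)$; in particular $\varphi_{s+a}(t-1)\ge\varphi_s(t)$ if $at\le1$;
\item[\rm(iii)] $\varphi_s(t+1)\ge\eps\varphi_s(t)$ if $t\ge2$;
\item[\rm(iv)] $0<c<\infty$, and $e^{-c(t+2)}\le\varphi(t)\le e^{-ct+o(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the strong Markov property at $\sigma(t)$. For (ii), raising the path by $a$ multiplies each $u_x$ by $e^{-a}$ and can only delay $\tau$.

Choose $K$ such that $Y_1$ falls in each of $(0,K]$ and $[-K,0)$ with positive probability. After reaching $[\log2,L]$, let the walk take a step in $(0,K]$ when it is below $K+\log2$, and a step in $[-K,0)$ otherwise. It then stays in a bounded set of safe levels. With \eqref{enter}, this gives $\varphi_z(r)\ge e^{-C(1+r)}$ for all safe $z$. Now \eqref{glue} with $r=3$ gives (iii).

By (i), the function $t\mapsto\varphi(t-2)$ is submultiplicative on $[2,\infty)$. By \eqref{green2}, $\sup_s\bE_s(A)<\infty$, so $\varphi(t)\to0$. Fekete's lemma shows that $-t^{-1}\log\varphi(t)$ converges to $\sup_t\{-(t+2)^{-1}\log\varphi(t)\}>0$. The limit is finite by the previous paragraph, and it clearly equals the number $c$ in \eqref{defc}.
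\end{proof}

The next lemma shows that only bounded starting levels matter.

\begin{lemma}\label{l:local}
Given $\delta>0$, for every large integer $L$, with $I:=[\log2,L]$ and for all $t\ge0$,
\[
\varphi(t+5)\le\delta\varphi(t)+C\sup_{s\in I}\varphi_s(t),\qquad
\psi(t+5)\le\delta\psi(t)+C\int_I\varphi_s(t)\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{zeta}, $\varphi_s(t+5)\le\bE_s(\varphi_{S_{\zeta(r)}}(t);\zeta(r)<\tau)$ for each $r\in(0,1]$. For $1\le x<\tau$, the set of $r$ with $\zeta(r)=x$ has length at most $2(u_{x-1}+u_x)$. Averaging over $r$ gives
\[
\varphi_s(t+5)\le\int_{[\log2,\infty)}\varphi_z(t)\,Q(s,dz),\qquad
Q(s,dz):=\bE_s\sum_{1\le x<\tau}2(u_{x-1}+u_x)\ind_{\{S_x\in dz\}} .
\]
By \eqref{green2}, the mass of $Q(s,\cdot)$ is bounded uniformly in $s$. If $S_x>L$, then $S_{x-1}>L/2$ or $Y_x>L/2$. So $Q(s,(L,\infty))\le C(e^{-L/4}+P(Y_1>L/2))$, and the first inequality follows.

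By time reversal and \eqref{green} for $-V$,
\[
\int_a^{a+1}\sum_{x\ge0}\bP_s(S_x\in dz,\ S_0,\dots,S_x\ge0)\,ds\le C(1+z)\,dz .
\]
Hence $\int_a^{a+1}Q(s,dz)\,ds\le\kappa(z)\,dz$, where $\kappa(z):=C\big(g(z)+Eg(z-Y_1)\big)$ and $g(z):=(1+z)e^{-z}\ind_{\{z\ge0\}}$. Since $\sum_j\sup_{[j,j+1]}\kappa<\infty$, the second inequality follows.
\end{proof}

\subsection{Comparison with the infinite valley}

\begin{proposition}\label{p:compare}
As $t\to\infty$, $F(t)\asymp t\,\psi(t)$.
\end{proposition}

\begin{proof}
Let $\eta$ be as in \S\ref{ss:inf}, and fix $t\ge6$. The event $\{\sigma(t)\le\eta<\tau\}$ occurs exactly when
\[
\max_{1\le x\le\eta}\mu(x)\le e^s<\frac2t\sum_{1\le x\le\eta}e^{-V(x)} .
\]
Integrating over $s$ gives the identity
\begin{equation}\label{identity}
E\log^+\frac{W(H)}t=\int_\R\bP_s(\sigma(t)\le\eta<\tau)\,ds .
\end{equation}
For $r>0$, let $T:=\inf\{x:S_x<r\}$, which is a ladder epoch when $s\ge r$. Sum over the events $\{T=\ell_{i+1}\}$ and substitute $z=s+V(\ell_{i+1})$. For $z<r$ we get
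\begin{equation}\label{entrance}
\int_r^\infty\bP_s(T<\eta,\ S_T\in dz)\,ds=\frac{P(Z_1>r-z,\ h_0\le H)}{p(H)}\,dz .
\end{equation}
On $\{T<\eta\}$, the time $\eta-T$ is the time $\eta$ of the walk restarted at $T$.

\emph{Lower bound.} Fix $r>\log 2$, and keep only the paths for which $S_T$ is safe. These are not killed up to time $T$. For the restarted walk, suppose that $\zeta(t+1)<\tau$ and $\zeta(t+1)\le\eta$. With probability $p(H)$, it then rises by more than $H$ before going below $S_{\zeta(t+1)}$, and in that case $\sigma(t)\le\eta<\tau$. Since $\eta\to\infty$ as $H\to\infty$, Fatou's lemma and \eqref{zeta} give
\[
\liminf_{H\to\infty}E\log^+\frac{W(H)}t\ge\int_{\log2}^rP(Z_1>r-z)\,\varphi_z(t+3)\,dz .
\]
The function $P(Z_1>y)$ is bounded below near $y=0$. So the supremum of the right side over $r$ is at least $\eps\psi(t+3)$.

\emph{Upper bound.} Take $r=H^{1/4}$. On $\{\eta<\tau\}$, the walk exceeds $H$ before going below $0$. So the levels $s\le r$ contribute at most $Cr^2/H\to0$ to \eqref{identity}.

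For $s>r$, let $B$ be the sum of $2u_x$ over $1\le x\le\eta$ with $x<T$. By Wald's identity and \eqref{green2},
\[
\int_r^\infty\bP_s(B>1)\,ds\le\int_r^\infty\bE_s(B)\,ds=2e^{-r}E\sum_{1\le x\le\eta}e^{-(V(x)-\min_{y\le x}V(y))}\le\frac{Ce^{-r}}{p(H)}\to0 .
\]
On $\{B\le1,\ \sigma(t)\le\eta<\tau\}$ we have $T<\eta$ and $A_T\le3$. By \eqref{entrance}, this event contributes at most
\begin{equation}\label{upper}
\frac1{p(H)}\int_0^rP(Z_1>r-z)\,\bP_z(\sigma(t-3)\le\eta<\tau)\,dz .
\end{equation}
For each $v\in[t-4,t-3]$, Fact \ref{fact}(i) at time $\sigma(v)$ bounds the last probability by $CH^{-1}\bE_z(1+S_{\sigma(v)};\sigma(v)<\tau)$. The set of $v$ with $\sigma(v)=x$ has length at most $2u_x$. Averaging over $v$ and using \eqref{green2}, we obtain
\[
\bP_z(\sigma(t-3)\le\eta<\tau)\le\frac CH\,\bE_z\sum_{\sigma(t-4)\le x<\tau}u_x(1+S_x)\le\frac CH\,\varphi_z(t-4).
\]
Since $E(Z_1)<\infty$, the expression \eqref{upper} is at most $C\psi(t-4)+o(1)$ as $H\to\infty$.

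\emph{Conclusion.} We have $W(H)\to W$ in law. As $\psi(t)\to0$, the upper bound supplies the uniform integrability needed to let $H\to\infty$. By Lemma \ref{l:basic}(iii), for large $t$,
\[
\Phi(t):=\int_t^\infty F(v)\,\frac{dv}v=E\log^+\frac Wt\asymp\psi(t).
\]
Lemma \ref{l:basic}(i) gives $\psi(t+K)\le\psi(t)\varphi(K-2)$. So for a large fixed $K$ we have $\Phi(t+K)\le\Phi(t)/2$. As $F$ is non-increasing,
\[
\frac t{2K}\,\Phi(t)\le\frac tK\big(\Phi(t)-\Phi(t+K)\big)\le F(t)\le t\,\Phi(t-1).\qedhere
\]
\end{proof}

A surviving walk that starts at an unsafe level is safe after one step. So $\varphi(t+2)\le\sup_{s\ge\log2}\varphi_s(t)$, and Lemma \ref{l:basic}(ii) gives $\psi(t-1)\ge\varphi(t+2)/t$ for $t\ge1$. Also $\psi\le\varphi$. Proposition \ref{p:compare} and Lemma \ref{l:basic} now show that, for every environment,
\begin{equation}\label{Fgen}
\eps e^{-ct}\le F(t)\le e^{-ct+o(t)}\quad(t\to\infty),\qquad F(t+1)\ge\eps F(t)\quad(t\in\R).
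\end{equation}

\subsection{Lattice and non-singular environments}

In this subsection we fix $\delta=e^{-5c}/2$ and an $L$ for which Lemma \ref{l:local} and \eqref{enter} hold, and write $I=[\log2,L]$.

\begin{proposition}\label{p:lattice}
In the finite lattice case, $F(t)\asymp e^{-ct}$.
\end{proposition}

\begin{proof}
Take $d$ maximal. Since $Y_1$ takes both signs, every element of $d\Z$ is a finite sum of values of $Y_1$. Let $s\in I$, and let $z\in s+d\Z$ be safe. From $z$, the walk can reach $I$ by \eqref{enter}, and then reach $s$ in a bounded number of steps, taking the upward ones first. This keeps it safe and has probability at least $\eps$. So $\varphi_z\ge\eps\varphi_s$.

Iterating \eqref{glue}, we get $\varphi_s(mt)\ge(\eps\varphi_s(t+2))^m\varphi_s(0)$ for $t>0$. Letting $m\to\infty$ and using Lemma \ref{l:basic}(iv) gives $\eps\varphi_s(t+2)\le e^{-ct}$. By Lemma \ref{l:local},
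\[
e^{c(t+5)}\varphi(t+5)\le\tfrac12e^{ct}\varphi(t)+C .
\]
Hence $\varphi(t)\le Ce^{-ct}$.

Now $\tau=\inf\{x\ge1:\log\mu(x)>s\}$, and $\log\mu(x)$ belongs to the discrete periodic set
\[
\Lambda:=d\Z+\{\log(1+e^{-y}):P(Y_1=y)>0\}.
\]
Let $s'$ be the largest point of $\Lambda$ with $s'\le s$. The starting levels $s$ and $s'$ give the same $\tau$, so
\begin{equation}\label{phase}
\varphi_s(t)=\varphi_{s'}(e^{s-s'}t)\le Ce^{-ct}e^{-ct(s-s')} .
\end{equation}
Integrating in $s$ gives $\psi(t)\le Ce^{-ct}/t$. Proposition \ref{p:compare} and \eqref{Fgen} complete the proof.
\end{proof}

\begin{proposition}\label{p:smooth}
In the non-singular case, $F(t)\asymp t\,e^{-ct}$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:compare}, we must show that $\psi(t)\asymp e^{-ct}$. Choose a non-zero measure $\nu$, with bounded density and compact support, which is dominated by half the law of $Y_1$. Put $J:=[\log2,L+1]$.

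\emph{Step 1: the upper bound.} The measure $\nu*\nu$ has a continuous density, so it dominates a multiple of Lebesgue measure on some interval. Higher convolution powers do so on arbitrarily long intervals, and these can be moved to the origin by adding steps of the appropriate sign. So for some $m$, the law of $V(m)$ dominates $\eps\,dy$ on $[-L-1,L+1]$. Given $V(m)$, the $m$ steps are in non-increasing order with probability at least $1/m!$. The path is then concave, and stays above the lower of its two endpoints.

Together with \eqref{enter}, this shows that from any safe level $z$ the walk can be stopped, having stayed safe, at a position whose law dominates $\eps\,dy$ on $J$. Hence, for all $r,\lambda\ge0$ and all safe $z$,
\begin{equation}\label{connect}
\varphi_z(r)\ge\eps\chi(r),\qquad\bE_z(e^{\lambda A})\ge\eps\Theta(\lambda),
\end{equation}
where $\chi(r):=\int_J\varphi_s(r)\,ds$ and $\Theta(\lambda):=\int_J\bE_s(e^{\lambda A})\,ds$. By \eqref{glue}, $\chi(t+r)\ge\eps\chi(t+2)\chi(r)$. As in the previous proof, this gives $\chi(t)\le Ce^{-ct}$, and then Lemma \ref{l:local} gives $\psi(t)\le Ce^{-ct}$.

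\emph{Step 2: paths without a smooth step have a faster rate of decay.} We use a splitting in the spirit of Nummelin \cite{nummelin}. Write the law of $Y_x$ as $\nu$ plus a remainder, and \emph{mark} $x$ if $Y_x$ is drawn from $\nu$. Let $\mk$ be the first marked site. Define $A^0$, $\varphi^0_s$ and $\varphi^0$ as before, with $\tau$ replaced by $\min(\tau,\mk)$. Lemma \ref{l:basic}(i), (ii), the inclusions \eqref{zeta} and the first inequality of Lemma \ref{l:local} remain valid, with the same proofs and the same $L$. We claim that for some $\gamma>0$,
\begin{equation}\label{gap}
\varphi^0(t)\le Ce^{-(c+\gamma)t}.
\end{equation}

Let $\mathcal E:=\{\mk<\tau,\ S_\mk\text{ is safe}\}$. For $0<\lambda<c$ we have $0<\Theta(\lambda)<\infty$. The Markov property at $\mk$ and \eqref{connect} give
\[
\Theta(\lambda)\ge\eps\,\Theta(\lambda)\int_J\bE_s(e^{\lambda A_\mk};\mathcal E)\,ds .
\]
Dividing by $\Theta(\lambda)$ and letting $\lambda\uparrow c$, we find that $\int_J\bE_s(e^{cA_\mk};\mathcal E)\,ds<\infty$.

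On $\{\zeta(t)<\min(\tau,\mk)\}$, let the walk continue from time $\zeta(t)$ with a fixed number of unmarked upward steps, and then a marked step. Since $\nu$ has compact support, this shows that $\bP_s(\mathcal E,A_\mk\ge t)\ge\eps\varphi^0_s(t+2)$. Therefore
\[
\int_0^\infty e^{ct}\int_J\varphi^0_s(t)\,ds\,dt<\infty .
\]
By Lemma \ref{l:basic}(ii), $\int_J\varphi^0_s(t-1)\,ds\ge t^{-1}\sup_{s\in I}\varphi^0_s(t)$ for $t\ge1$. So $w_I(t):=t^{-1}e^{ct}\sup_{s\in I}\varphi^0_s(t)$ is integrable on $[1,\infty)$.

By Lemma \ref{l:local}, the function $w(t):=t^{-1}e^{ct}\varphi^0(t)$ satisfies $w(t+5)\le\frac12w(t)+Cw_I(t)$. So $w$ is integrable on $[1,\infty)$ too. Since $1/t$ is not, there is $t_0$ with $\varphi^0(t_0)<e^{-c(t_0+2)}$. Lemma \ref{l:basic}(i) for $\varphi^0$ now gives \eqref{gap}.

\emph{Step 3: the lower bound.} We claim that
\begin{equation}\label{conv}
\varphi(t)\le C\sum_{j\ge0}\varphi^0(j-1)\,\psi(t-j-4).
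\end{equation}
Split $\{A>t\}$ according to the integer $j$ with $j-1<A^0\le j$. The terms with $t-j-4<0$ are trivially bounded as claimed. For the others, the walk must survive the steps $\mk$ and $\mk+1$. One of $S_\mk$ and $S_{\mk+1}$ is then safe, and the weight collected after that time exceeds $t-j-4$. Given $\mk$ and the path before $\mk$, the laws of $S_\mk$ and $S_{\mk+1}$ are mixtures of translates of $\nu/\nu(\R)$. So the conditional probability is at most $C\psi(t-j-4)$. This proves \eqref{conv}.

Put $g(t):=e^{ct}\psi(t)$, which is bounded on $\R$ by Step 1. Then \eqref{gap}, \eqref{conv} and Lemma \ref{l:basic}(iv) give
\[
e^{-2c}\le C\sum_{j\ge0}e^{-\gamma j}g(t-j-4).
\]
Hence there is $j_1$ such that for every $t\ge0$, $g(t-j-4)\ge\eps$ for some $j\le j_1$. As $\psi$ is non-increasing, $\psi(t-j_1-4)\ge\eps e^{-ct}$.
\end{proof}

\noindent\emph{Remark.} We justify \eqref{rec}. In that example $d=\log(1/q)$, and by \eqref{phase} it suffices to consider $s\in\Lambda=\log(1+q)+d\Z$. Then $u_x=q^{j(x)}/(1+q)$, where $j(x)$ is a simple random walk killed at $-1$. Up to time $\tau$, the process $y_{j(n)}\exp(2\lambda\sum_{0\le x<n}u_x)$ is a martingale.

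Suppose that all the $y_j$, $j\ge0$, are positive. They form a concave sequence, so $y_j\ge1$. Optional stopping at $\min(\sigma(t),\tau)$ gives $\varphi_s(t)\le Ce^{-\lambda t}$ for $s\in I$, and Lemma \ref{l:local} (with $\delta$ small) gives $\lambda\le c$. Suppose instead that $y_m\le0$ for some $m\ge1$. Start from $j(0)=0$ and stop on leaving $\{0,\dots,m-1\}$. If $\lambda<c$, the stopped martingale is dominated by the integrable variable $Ce^{\lambda A}$, which gives the contradiction $y_0\le0$.

\section{Proof of the theorems on the half-line}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
We have $G(t)=EF(t-W')$. So if $F$ is bounded above, or below, by a constant times the tail of some variable, then $G$ is bounded in the same way by the tail of a sum of two independent copies of that variable. Apply this with exponential variables, using \eqref{Fgen} and Proposition \ref{p:lattice}, and with Gamma variables of shape $2$, using Proposition \ref{p:smooth}.
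\end{proof}

The same formula and \eqref{Fgen} give
\begin{equation}\label{Greg}
G(t+1)\ge\eps G(t)\qquad(t\in\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:test} on $\Z_+$]
For $a>0$ put $t_k(a):=f(\exp(e^{ak}))$. By monotonicity, for every $a>0$, the series in the theorem converges if and only if $\sum_kG(t_k(a))<\infty$. By Proposition \ref{p:profile} and Lemma \ref{l:env}(i), there are constants $0<a<a'$ such that almost surely, for large $k$,
\begin{equation}\label{window}
\exp(e^{ak})\le T_{k+1}\le2T_{k+2}\le\exp(e^{a'k}).
\end{equation}
Apply \eqref{monot} first to $W_{k+1}$ given $\cG_k$, and then to $W_k$ given $\cG_{k-1}$. This gives
\[
G(t+2)-CH_{k-1}^{-1/4}\le P(W_k+W_{k+1}>t\mid\cG_{k-1})\le G(t-2)+CH_{k-1}^{-1/4}.
\]
The errors are almost surely summable. We use \eqref{Greg} and L\'evy's Borel--Cantelli lemma, along even and odd $k$ separately.

If the series converges, then almost surely
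\begin{equation}\label{convcase}
W_k+W_{k+1}\le t_k(a)-1\quad\text{for all large }k .
\end{equation}
By Corollary \ref{c:two} and \eqref{window}, $n/\xi^*(n)<f(n)$ for all large $n$.

If the series diverges, then almost surely $W_k+W_{k+1}>t_k(a')+1$ for infinitely many $k$. For all large such $k$, we have $n/\xi^*(n)>f(n)$ at $n=n_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const} and Corollary \ref{c:second}]
We only use Theorems \ref{t:test} and \ref{t:tail} and Lemma \ref{l:basic}(iv), so the argument will apply on $\Z$ as well. If $f(n)=r\log_3n$ for large $n$, then $G(f(n))=(\log_2n)^{-cr+o(1)}$. The series converges for $cr>1$ and diverges for $cr<1$, which proves Theorem \ref{t:const}.

If $f(n)=(\log_3n+r\log_4n)/c$ for large $n$, then $f(n)^je^{-cf(n)}\asymp(\log_3n)^{j-r}/\log_2n$. The corresponding series converges exactly when $r>j+1$. Taking $j=1$ and $j=3$ proves the corollary.
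\end{proof}

\section{The walk on the whole line}\label{s:line}

Concatenate the positive excursions from $0$ of the walk on $\Z$ into a walk $X^+$, and the reflected negative excursions into a walk $X^-$. These are independent half-line walks, in the environments $(\omega_x)_{x\ge1}$ and $(1-\omega_{-x})_{x\ge1}$, and both satisfy \eqref{ass}. We attach the superscript $\pm$ to the associated quantities.

Let $n^\pm$ be the number of steps taken on each side by time $n$. Then $n=n^++n^-$, and at least one of $X^+_{n^+}$ and $X^-_{n^-}$ is $0$. Given $\omega$, the signs of the excursions are i.i.d., so
\begin{equation}\label{signs}
\xi^+(n^+,0)/\xi^-(n^-,0)\to\omega_0/(1-\omega_0)\qquad\PP\text{-a.s.}
\end{equation}
By Proposition \ref{p:profile}, the local time at $0$ is negligible. So for large $n$, $\xi^*(n)$ is the larger of the two half-line maxima $\xi^{+*}(n^+)$ and $\xi^{-*}(n^-)$.

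\subsection{Two facts about the half-line}

\begin{lemma}\label{l:mirror}
The law of $W$ is unchanged when $Y_1$ is replaced by $-Y_1$.
\end{lemma}

\begin{proof}
Consider finite paths $(0,v_1,\dots,v_j)$, weighted by the law of $V$. Call such a path a \emph{loop} if $v_1,\dots,v_{j-1}>0=v_j$, a \emph{descent} if $v_1,\dots,v_{j-1}>0>v_j$, and an \emph{ascent} if $v_1,\dots,v_{j-1}>v_j>0$. A ladder excursion consists of a geometric number of loops followed by a descent. By Tanaka's decomposition (\cite{tanaka}; see \cite[Lemma 2.6 and its proof]{agkv} for this version), a path of law $P^\uparrow$ is a concatenation of i.i.d.\ pieces, each a loop or an ascent, with these weights.

Thus $\tV$ consists of i.i.d.\ descents followed by i.i.d.\ ascents, with an independent geometric number of loops between any two consecutive pieces. Reading the path backwards replaces $Y_1$ by $-Y_1$, exchanges ascents and descents, and maps loops to loops. It therefore gives a translate of the infinite valley of $-Y_1$. The ratio \eqref{defW} is invariant under reflection and translation.
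\end{proof}

So both sides have the same $F$ and $G$.

\begin{lemma}\label{l:origin}
For the walk on $\Z_+$, put $R_k:=R(0,b_k)$. Almost surely, for all large $k$ and all $n\ge T_k$:
\begin{enumerate}
\item[\rm(i)] $k^{-2}R_k\le\xi(T_k,0)\le k^2R_k$;
\item[\rm(ii)] if the walk visits $0$ during $[T_k,n]$, then $\xi(n,b_k)\ge k^{-2}\mu(b_k)R_k\ge e^{k^2-O(k)}\alpha_{k-1}$;
\item[\rm(iii)] if $X_n=0$, then $\xi(n,b_k)=\xi(n,0)\,e^{-V(b_k)+O(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first inequality in (ii) concern geometric variables with means $R_k$ and $\mu(b_k)R_k$. By Lemma \ref{l:env}(iv), (v),
\[
\log(\mu(b_k)R_k)\ge V(m_{k-1})-V(b_k)\ge H_{k-1}+k^2,
\]
which gives the second inequality in (ii). For (iii), apply the first inequality in \eqref{maxi} to the excursions from $0$ and to those from $b_k$. Almost surely, for large $k$ and all $n\ge T_k$,
\[
\xi(n,b_k)\le k^2\mu(b_k)\,\xi(n,0),\qquad\xi(n,0)\le\xi(T_k,0)+k^2\xi(n,b_k)/\mu(b_k).
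\]
If $X_n=0$, then (i) and (ii) give $\xi(T_k,0)\le k^4\xi(n,b_k)/\mu(b_k)$. Since $\mu(b_k)\asymp e^{-V(b_k)}$, (iii) follows.
\end{proof}

\subsection{At most two valleys matter}

Define $k$ and $l$ by $T_k^+\le n^+<T^+_{k+1}$ and $T^-_l\le n^-<T^-_{l+1}$, and put $\lambda:=\log_2n$. Then $k,l\le C\lambda$. Proposition \ref{p:profile} expresses the local times through four valleys, with coefficients $\alpha^+_{k-1}$, $\beta^+_k(n^+)$, $\alpha^-_{l-1}$ and $\beta^-_l(n^-)$. Call one of these valleys \emph{relevant} at time $n$ if its coefficient is at least $n/\lambda^{40}$.

By \eqref{pi} and \eqref{profile}, $n/\xi^*(n)\le C\lambda^{16}$. So the irrelevant valleys contribute at most $Cn\lambda^{-24}=o(\xi^*(n))$ to the total time, and
\begin{equation}\label{relevant}
\frac n{\xi^*(n)}\le\sum_{\text{relevant valleys}}W_i^\pm+o(1).
\end{equation}
A relevant valley of index $i$ has $T_i\le n$ and $\alpha_i\ge n/\lambda^{40}$. Hence, for large $n$,
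\begin{equation}\label{index}
H_{i-1}\le2\log n,\qquad H_i>\tfrac12\log n,\qquad i\asymp\lambda .
\end{equation}

\begin{lemma}\label{l:three}
Almost surely, for all large $n$, at most two valleys are relevant.
\end{lemma}

\begin{proof}
Suppose that three are. By symmetry, we may assume that two are on the positive side. All coefficients are at most $2(n+1)$, so $\beta^+_k(n^+)\le4\lambda^{40}\alpha^+_{k-1}$. By Lemma \ref{l:origin}(ii), $X^+$ has not visited $0$ since $T_k^+$. Therefore $X^-_{n^-}=0$. By Lemma \ref{l:origin}(ii) again, the negative valley $l-1$ is not relevant, so the negative valley $l$ is.

Now $\log n=H^+_{k-1}+O(\lambda)$. On the other hand, by Lemma \ref{l:origin}(iii), (i) and \eqref{signs},
\[
\log n=\log\xi^-(n^-,0)-V^-(b_l^-)+O(\lambda)=\log R_k^+-V^-(b^-_l)+O(\lambda).
\]
By \eqref{index}, for large $n$ this implies
\begin{equation}\label{coinc}
\big|V^-(b_l^-)-\log R_k^++H^+_{k-1}\big|\le l^2\qquad\text{for some }k\le l^2 .
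\end{equation}
Condition on the positive environment and on $\cG^-_{l-1}$. The probability that $V^-(b^-_l)$ falls in a given interval of length $2l^2$ is at most $p^-(H^-_{l-1})$ times the mean number of ladder points in that interval. So \eqref{coinc} has conditional probability at most $Cl^4/H^-_{l-1}$. This is almost surely summable, so \eqref{coinc} holds for only finitely many $l$.
\end{proof}

\subsection{Proof of Theorem \ref{t:test} on the line}

\emph{The series converges.} If the relevant valleys are all on one side, then \eqref{relevant}, \eqref{convcase} and \eqref{window} give $n/\xi^*(n)<f(n)$ for large $n$. By Lemma \ref{l:three}, it remains to treat the case of one relevant valley on each side.

Let $2^j\le\log n<2^{j+1}$. By \eqref{index} and Lemma \ref{l:env}(i), for large $n$ the two indices belong to the sets
\[
\mathcal I_j^\pm:=\{i:\ j^8\le H^\pm_{i-1}\le2^{j+2},\ H^\pm_i>2^{j-1}\}.
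\]
By \eqref{ratio}, $E|\mathcal I_j^\pm|\le C$. Condition on $\cG^\pm_{i-1}$ and apply \eqref{monot} with $H=H^\pm_{i-1}$ and $H'=\max(H,2^{j-1})$. For non-decreasing $g:\R\to[0,1]$ we get
\[
E\sum_{i\in\mathcal I^\pm_j}g(W_i^\pm)\le C\big(Eg(W+1)+j^{-2}\big).
\]
The two sides are independent, so
\[
P\big(W_i^++W^-_{i'}>t\ \text{ for some }i\in\mathcal I_j^+,\ i'\in\mathcal I_j^-\big)\le C\big(G(t-2)+j^{-2}\big).
\]
With $t=f(\exp(2^j))-1$, this is summable in $j$ by \eqref{Greg}. The Borel--Cantelli lemma and \eqref{relevant} give $n/\xi^*(n)<f(n)$ for all large $n$.

\medskip
\noindent\emph{The series diverges.} We look for pairs of wide valleys on the positive side at times when the negative side is negligible. Quantities without a superscript now refer to the positive side. Let $N_k$ be the number of ladder excursions between $\theta_{k-1}$ and $b_k$, and let
\[
\Gamma_k:=\{N_k\ge H_{k-1},\ 2H_{k-1}<H_k\le KH_{k-1}\}.
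\]
Given $\cG_{k-1}$, the variables $N_k$ and $H_k$ are independent, and $N_k\ge H_{k-1}$ has probability at least $\eps$. Apply \eqref{monot} with $N_0=\lceil H_{k-1}\rceil$, once with $H'=2H_{k-1}$ and once with $H'=KH_{k-1}$, and subtract. With \eqref{ratio}, this gives
\[
P(\Gamma_k,\ W_k+W_{k+1}>t\mid\cG_{k-1})\ge\eps G(t+2)-CK^{-1}G(t-2)-CH_{k-1}^{-1/4},
\]
with constants that do not depend on $K$. By \eqref{Greg}, we can fix $K$ so large that the right side is at least $\eps G(t)-CH_{k-1}^{-1/4}$. As in Section \ref{s:proof}, the set
\[
\mathcal K:=\{k:\ \Gamma_k\text{ holds and }W_k+W_{k+1}>t_k(a')+1\}
\]
is then almost surely infinite. It depends only on the positive environment.

By the law of large numbers for the ladder heights, $-V(b_k)\ge\eps N_k\ge\eps H_k/K$ for large $k\in\mathcal K$. So for some fixed $\delta\in(0,\frac16)$,
\[
\max_{[0,b_{k+1}]}V\le\max\big(H_{k-1},\,V(b_k)+H_k\big)\le(1-3\delta)H_k .
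\]
Let $n$ be the first time at which $n^+$ equals the time $n_{k+1}$ of Corollary \ref{c:two}. By Lemma \ref{l:origin}(ii), $X^+$ has not visited $0$ since $T_{k+1}$. By Lemma \ref{l:origin}(i) and \eqref{signs}, $X^-$ has made at most $M_k:=\lfloor e^{(1-2\delta)H_k}\rfloor$ excursions. Thus $n^-\le D(M_k)$, where $D(M)$ is the duration of the first $M$ excursions of $X^-$. We claim that almost surely
\begin{equation}\label{claim}
D(M_k)\le M_k^{1+\delta}\quad\text{for infinitely many }k\in\mathcal K .
\end{equation}
For such $k$, we have $n^-\le e^{(1-\delta)H_k}=o(\xi^{+*}(n^+))$ by \eqref{scales}. Hence $\xi^*(n)=\xi^{+*}(n^+)$ and $n^+\le n\le2n^+$. By Corollary \ref{c:two} and \eqref{window},
\[
n/\xi^*(n)\ge W_k+W_{k+1}-o(1)>f(n),
\]
as required.

To prove \eqref{claim}, condition on the positive environment, so that $(M_k)_{k\in\mathcal K}$ is a fixed sequence tending to infinity. Let $\mathcal E_M$ be the event that for some $y\le(\log M)^2$,
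\[
V^-(y)>2\log M\qquad\text{and}\qquad\min_{[0,y]}V^-\ge-\tfrac\delta2\log M .
\]
By Donsker's theorem, the conditional probability of $\mathcal E_M$ given any fixed number of steps of $V^-$ has lower limit at least $\eps$ as $M\to\infty$. By L\'evy's zero--one law, $\mathcal E_{M_k}$ occurs for infinitely many $k\in\mathcal K$ almost surely.

On $\mathcal E_M$, an excursion of $X^-$ reaches $y+1$ with probability at most $M^{-2}$. By \eqref{exc}, it spends a mean time at most $2(y+1)M^{\delta/2}$ in $[0,y]$. So on $\mathcal E_M$,
\[
P_\omega\big(D(M)>M^{1+\delta}\big)\le M^{-1}+2\big((\log M)^2+1\big)M^{-\delta/2},
\]
which tends to $0$. This proves \eqref{claim}, and completes the proof of Theorem \ref{t:test}. Theorem \ref{t:const} and Corollary \ref{c:second} on $\Z$ follow as in Section \ref{s:proof}.\qed

\end{document}
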